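# Closed Form Solutions of the Dirichlet Problem for Darboux Integrable Elliptic Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Cauchy problem for a Darboux integrable hyperbolic equation with solvable Vessiot algebra can be solved by quadratures. Fels and Ivey asked for the corresponding result for elliptic boundary value problems. We attach a Lie algebra to a boundary value problem, and prove that it is solvable whenever the problem can be solved by finitely many Cauchy integrals, ordinary differential equations and eliminations. For the basic Darboux integrable system with Vessiot algebra $\mathfrak g$, the Dirichlet problem has such a solution if and only if $\mathfrak g$ is solvable. In particular, there is no such formula for the spectral factorization of matrix functions. We then determine all analytic second-order elliptic equations in the plane whose Dirichlet problem on discs can be solved in this way, up to a regularizing term. They are all Darboux integrable, but the Liouville, minimal surface and Monge–Ampère equations are not among them.

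## 1. Introduction

A Darboux integrable elliptic equation has a general solution built from holomorphic data. The standard example is the Liouville equation $\Delta u+2e^u=0$, whose solutions are
$$u=\ln\frac{4|f'|^2}{(1+|f|^2)^2}$$
with $f$ holomorphic. Such a formula does not yet solve a boundary value problem, because $f$ must still be found from the data. For Laplace's equation this last step is the integral formula of Poisson and Schwarz.

In the hyperbolic case the last step is well understood. Anderson and Fels [1] reduced the Cauchy problem to equations of Lie type for the Vessiot group of [2], and so solved it by quadratures when the Vessiot algebra is solvable. Fels and Ivey [7] constructed the Vessiot algebra of a Darboux integrable elliptic system, and posed the problem of extending the results of [1] to boundary value problems.

In this paper we treat that question for the Dirichlet problem. We regard the problem as solved when the missing Cauchy datum, the normal derivative, has been computed from the boundary values. The solution is in *closed form* if the computation takes finitely many steps of the following kinds:

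- pointwise operations and differentiations;
- fixed linear pseudodifferential operators;
- ordinary differential equations along the boundary;
- the introduction of regularizing terms, such as constants of integration.

It is *elementary* if the only pseudodifferential operator used is the Cauchy integral. Precise definitions are in §2.1.

### Comparison and Summary of Results

Let $K$ be a complex Lie group, and let $G$ be the real form fixed by an antiholomorphic involution $\tau$. The maps $h=k\,\tau(k)^{-1}$, with $k$ holomorphic, are the solutions of
$$\partial_{\bar z}\,(h_z\,h^{-1})=0,\qquad \tau(h)=h^{-1}\tag{1.1}$$
near the identity. This system is the quotient by $G$ of the contact system on $J^1_{\rm hol}(\mathbb C,K)$. By the Quotient Theorem of [7] it is Darboux integrable, with Vessiot algebra $\mathfrak g$. For it the theorem of [1] has an elliptic counterpart, and also a converse.

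**Theorem 1.1.** *The Dirichlet problem for (1.1) on the unit disc, with data near the identity, is solvable in closed form if and only if $\mathfrak g$ is solvable. In that case the solution is given exactly by $d$ nested Schwarz integrals, where $d$ is the derived length of $\mathfrak g$, and no formula has smaller depth.*

This Dirichlet problem is a factorization problem for loops [6], and the positive half of the theorem is essentially the classical factorization of triangular matrices. Explicit factorization of general matrix functions has long been sought [12]. Theorem 1.1 shows that it cannot be achieved by the operations above (Corollary 3.1).

For scalar equations the answer is different. Consider a real analytic elliptic equation
$$u_{yy}=E(x,y,u,u_x,u_y,u_{xx},u_{xy}),\tag{1.2}$$
which is not assumed to be Darboux integrable. Its *characteristic slope* $\mu$ is the root of $\mu^2=E_{u_{xy}}\mu+E_{u_{xx}}$ with $\operatorname{Im}\mu>0$. We call (1.2) *linearizable* if a substitution $u\mapsto U(x,y,u)$ makes it linear. We say it is of *Burgers type* if $\mu$ is not a function of $x,y$ alone and satisfies, on all solutions, an equation
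$$\mu_y=\mu\mu_x+M(x,y,\mu)\tag{1.3}$$
with $M$ analytic, and holomorphic in $\mu$.

**Theorem 1.2.** *In a small neighborhood of a generic point of (1.2) the following hold.*

1. *The Dirichlet problem on small discs is solvable in closed form if and only if the equation is linearizable or of Burgers type.*
2. *It is solvable in elementary closed form if and only if the equation is linearizable with terminating Laplace sequence, or of Burgers type. These equations are Darboux integrable.*

*In these cases the closed form exists on every smooth domain on which the problem is nondegenerate.*

Thus for scalar equations a solvable Vessiot algebra does not give a Poisson formula. The nonlinear equations that do have one include the equation for limit shapes of lozenge tilings [8], and real versions of Cartan's involutive systems [4]. For the Liouville equation there is no closed form on any domain (Example 1). The proof does not use the classification of Darboux integrable equations, which is still being extended [15, 16].

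That formulas force solvability is the guiding idea of differential Galois theory [9]. The curvature in §4 is that of Chern's connection of a three-web [5], and we use the Laplace invariants of the linearization as in [3, 15]. We know of no earlier Galois-type obstruction for formulas built from Cauchy integrals of the data.

### Layout of the Paper

In §2 we define closed forms and their Lie algebra, and prove that this algebra is solvable. Theorem 1.1 is proved in §3. In §4 we compute the algebra of equation (1.2). In §5 we prove Theorem 1.2 and give examples.

### Conventions

Throughout, $\Gamma$ is the smooth boundary of a bounded plane domain, and $t$ is a parameter on $\Gamma$ vanishing at a point $o$. We write $D$, or a dot, for $d/dt$, and put $\mathfrak m^N=t^N\mathbb C[[t]]$.

A *formal operator* is a series $\sum_{i\le i_0}c_i(t)D^i$. It acts on $\mathfrak m^N$, with $D^{-1}=\int_0^t$. The symbol of a classical pseudodifferential operator on $\Gamma$ has two expansions, for positive and for negative frequencies. These give two formal operators at $o$, which we mark by $\pm$.

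The Dirichlet problem is *nondegenerate* at a solution $u_0$ if its linearization there is uniquely solvable. This holds on small discs, by the maximum principle. Nearby boundary values $\phi$ then determine a nearby solution, whose normal derivative we denote by $\nu$. Solvability in closed form *on small discs* means the following: for every analytic solution $u_0$, every point $o$ of its domain, and all sufficiently small circles $\Gamma$ through $o$, the map $\phi\mapsto\nu$ has a closed form near $o$ for $\phi$ near $u_0|_\Gamma$.

## 2. Preliminaries

### 2.1. Closed Forms

Let $\mathcal U\subset C^\infty(\Gamma,\mathbb R^\ell)$ be an open set of data $\phi$, and let $\gamma\subset\Gamma$ be an arc about $o$. Both may be shrunk when necessary. A *quantity* is a continuously differentiable map $Y$ from $\mathcal U$ to the smooth vector-valued functions on $\gamma$. It is *regularizing* if, for some $N$ and all $\phi\in\mathcal U$, the differential $dY_\phi$ is continuous from the $C^{N-1}$ norm to $C^\infty(\gamma)$.

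**Definition 2.1.** A *formula* is a finite sequence of quantities, each obtained in one of the following ways from a list $\Phi$ drawn from $\phi$ and the earlier quantities.

- **(F1)** $Y=F(t,\Phi,\dot\Phi,\dots,\Phi^{(k)})$, with $F$ smooth.
- **(F2)** $Y=Q\Phi$, where $Q$ is a properly supported classical pseudodifferential operator independent of $\phi$. It may act in the variable $t$, or in a new variable $\Psi(t)$, where $\Psi$ is a real component of $\Phi$ with $\dot\Psi>0$.
- **(F3)** $\dot Y=F(t,Y,\Phi)$, with $F$ smooth, and the constant function $Y(0)$ is regularizing.
- **(F4)** $Y$ is regularizing.

The *depth* of a quantity is the largest number of nested steps (F2) used to obtain it. A formula is *elementary* if every $Q$ is the Cauchy projection $P_+$, whose symbol is $1$ for positive and $0$ for negative frequencies. A quantity that occurs in a formula has a *closed form*.

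Step (F1) includes the solution of finitely many equations by the implicit function theorem. Step (F2) includes the Dirichlet-to-Neumann operator of any fixed linear elliptic equation. Step (F3) includes quadratures and equations of Lie type. Step (F4) includes constants of integration and the contribution of $\Gamma\setminus\gamma$ to a singular integral, so a formula on all of $\Gamma$ restricts to one on $\gamma$.

We do not require the terms (F4) to be explicit. This strengthens the impossibility results. It also means that the formulas of Theorem 1.2, unlike those of Theorem 1.1, are explicit only up to such terms.

### 2.2. The Lie Algebra of a Formula

Fix a cutoff function $\zeta$ equal to $1$ near $\gamma$, and extend differentials complex linearly.

**Lemma 2.2.** *If $N$ is large, each quantity $Y$ of a formula satisfies*
$$dY_\phi(\zeta e^{int}v)=e^{int}\sigma_Y(t,n)\,v+O(|n|^{N-1})\quad\text{in }C^\infty(\gamma),\qquad v\in\mathbb C^\ell,\tag{2.1}$$
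*where $\sigma_Y$ is a classical symbol of order less than $N$. The coefficients of $\sigma_Y^\pm$ are smooth functions of $t$ and of finitely many derivatives of $Y$ and of the quantities from which $Y$ is built.*

*Proof.* We use induction. For $\phi$ the symbol is $1$, for (F4) it is $0$, and (F1) follows from the chain rule.

For (F2), let $Q_\Psi$ be $Q$ written in the variable $t$, taking $\Psi=t$ if there is no change of variable. Then
$$dY-\dot Y\,d\Psi/\dot\Psi=Q_\Psi\big(d\Phi-\dot\Phi\,d\Psi/\dot\Psi\big),\tag{2.2}$$
and the composition formula for symbols applies.

For (F3), solve $(in+\partial_t-F_Y)\sigma_Y=F_\Phi\sigma_\Phi$ recursively in powers of $n^{-1}$. The remainder in (2.1) then solves a linear differential equation independent of $n$, whose source and initial value are $O(|n|^{N-1})$. ∎

Let $\mathcal O$ be the ring of those functions on $\mathcal U$ which are smooth functions of finitely many Taylor coefficients at $o$ of $\phi$ and of the quantities of the formula. By Lemma 2.2, each $\Theta\in\mathcal O$ has finite expansions
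$$d\Theta(\zeta e^{int}v)=\sum_{k\ge N}(in)^k\,\Theta^\pm_k v+O(|n|^{N-1}),\qquad n\to\pm\infty,$$
with coefficients in $\mathcal O$. For $\psi\in\mathfrak m^N\otimes\mathbb C^\ell$ put
$$X^\pm_\psi\Theta=\sum_{k\ge N}\Theta_k^\pm\,\psi^{(k)}(0).$$

The $X^\pm_\psi$ depend only on $d\Theta$, so they are well-defined derivations of $\mathcal O$ and obey the chain rule. On Taylor series at $o$ they act by
$$X^\pm_\psi\phi=\psi,\qquad X^\pm_\psi Y=\sigma_Y^\pm\psi .\tag{2.3}$$
Let $\mathfrak L$ be the Lie algebra they generate, and let $\mathfrak L_0$ be the subalgebra annihilating the Taylor series of $\phi$.

**Theorem 2.3.** *If the quantities of the formula have depth at most $d$, then the derived algebras $\mathfrak L^{(d+1)}$ and $\mathfrak L_0^{(d)}$ are zero.*

*Proof.* We filter $\mathcal O$, where "generated" allows smooth functions of the generators. Let $\mathcal O_{-1}$ be generated by the Taylor coefficients of the quantities (F4) and the initial values of the quantities (F3). These are annihilated by $\mathfrak L$. Let $\mathcal O_0$ be generated over $\mathcal O_{-1}$ by the Taylor coefficients of $\phi$. For $j\ge1$, let $\mathcal O_j$ be generated over $\mathcal O_{j-1}$ by the functions
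$$\widetilde Y_k=\big((\dot\Psi^{-1}D)^kY\big)(0),\qquad k\ge 0,$$
where $Y$ runs over the quantities (F2) of depth $j$. The Taylor coefficients of every quantity of depth at most $j$ lie in $\mathcal O_j$, so $\mathcal O=\mathcal O_d$.

By (2.2),
$$d\widetilde Y_k=\widetilde Y_{k+1}\,d\Psi(0)+\big((\dot\Psi^{-1}D)^kQ_\Psi(d\Phi-\dot\Phi\,d\Psi/\dot\Psi)\big)(0).$$
On $\zeta e^{int}v$ the first term is $O(|n|^{N-1})$, and the expansion of the second has coefficients in $\mathcal O_{j-1}$. So each $X^\pm_\psi$ maps the new generators of $\mathcal O_j$ into $\mathcal O_{j-1}$. This also holds for $j=0$, and it is inherited by brackets.

Consequently, if $Z,Z'\in\mathfrak L$ vanish on $\mathcal O_{j-1}$, then $[Z,Z']$ vanishes on $\mathcal O_j$. Since $\mathfrak L$ vanishes on $\mathcal O_{-1}$ and $\mathfrak L_0$ vanishes on $\mathcal O_0$, the theorem follows by induction. ∎

## 3. Nonlinear Poisson Formulas and the Vessiot Algebra

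The statement of Theorem 1.1 is local in $K$, so we may use matrix notation. The Dirichlet problem asks for a holomorphic map $k$ on the unit disc with
$$k\,\tau(k)^{-1}=e^\phi\quad\text{on }|z|=1,\tag{3.1}$$
where $\phi$ is small and takes values in $i\mathfrak g$. The Schwarz integral
$$\mathcal S\phi(z)=\frac1{4\pi}\int_0^{2\pi}\frac{e^{it}+z}{e^{it}-z}\,\phi(t)\,dt$$
satisfies $\mathcal S\phi-\tau\mathcal S\phi=\phi$ on the circle, so it solves the linearization of (3.1) at $k=1$. By the implicit function theorem in Hölder spaces, (3.1) has a unique small solution with $k(0)\in\exp(i\mathfrak g)$. Equivariance under rotations shows that $k$ is smooth when $\phi$ is.

*Proof of Theorem 1.1.* **Sufficiency.** Put $\phi_0=\phi$, and define
$$k_j=\exp(\mathcal S\phi_j),\qquad \phi_{j+1}=\log\big(k_j^{-1}e^{\phi_j}\tau(k_j)\big).\tag{3.2}$$
Each $\phi_j$ takes values in $i\mathfrak g$, and by the Campbell–Hausdorff formula it takes values in $i\mathfrak g^{(j)}$. If $\mathfrak g^{(d)}=0$ then $\phi_d=0$, and $k=k_0k_1\cdots k_{d-1}$ solves (3.1). The normal derivative of $h$ is a function of $t$, $k$ and $\dot k$, so it has depth $d$.

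**Necessity.** Suppose the normal derivative has a closed form of depth $d$. Then so does $k'k^{-1}=h_zh^{-1}$, and hence, by (F3), so does $k$.

Varying (3.1), we find that the holomorphic function $\kappa=k^{-1}\delta k$ satisfies
$$\kappa-\tau\kappa=k^{-1}\,\delta(e^\phi)\,\tau(k)$$
on the circle. Up to a constant, $\kappa$ is therefore the Cauchy projection of the right side. By (2.3),
$$X^+_\psi k=A(\psi)\,k,\qquad X^-_\psi k=0,\qquad\text{where } A(\psi)=d\exp_\phi(\psi)\,e^{-\phi}.$$

The derivations $X^+_\psi-X^-_\psi$ lie in $\mathfrak L_0$, so they treat the coefficients of $A(\psi)$ as constants. An iterated bracket of them therefore acts on $k$, up to sign, as left multiplication by the corresponding bracket of the $A(\psi)$. For small $\phi$, the map $A$ is a linear automorphism of $\mathfrak k\otimes\mathfrak m^N$. Theorem 2.3 now gives $(\mathfrak k\otimes\mathfrak m^N)^{(d)}=0$, and hence $\mathfrak g^{(d)}=0$. ∎

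For $K=GL_r(\mathbb C)$ and $G=U(r)$, equation (3.1) is the spectral factorization of Wiener and Masani [14]. When $r=1$, (3.2) is Szegő's formula. The proof of necessity applies to any closed form for $k$, and gives the following.

**Corollary 3.1.** *For $r\ge2$, the holomorphic factor $k$ of a positive definite $r\times r$ matrix function $kk^*$ has no closed form, even near the identity. Hence neither does the Wiener–Hopf factorization of general $r\times r$ matrix functions.*

## 4. The Lie Algebra of a Second-Order Equation

In this section we identify the derivations $X^\pm_\psi$ for (1.2) with solutions of formal characteristic problems at $o$. We then extract from $\mathfrak L$ an algebra of formal operators.

### 4.1. Waves

Let $u_0$ be a real solution and let $N$ be large. Let $\mathcal X$ be the space of complex formal solutions at $o$ with the same $(N-1)$-jet as $u_0$. It is an affine space, whose coordinates are the remaining Taylor coefficients of $\phi$ and $\nu$. We also use its points with coefficients in $\mathbb C[\epsilon_1,\epsilon_2]/(\epsilon_1^2,\epsilon_2^2)$.

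For $u\in\mathcal X$ let $\mu^\pm$ be the two slopes, equal to $\mu$ and $\bar\mu$ when $u$ is real. Choose formal coordinates $\alpha,\beta$ vanishing at $o$, with
$$\alpha_y=\mu^+\alpha_x,\qquad\beta_y=\mu^-\beta_x,\tag{4.1}$$
and with $\beta=\bar\alpha$ when $u$ is real. Up to a unit, the linearization of (1.2) at $u$ is
$$L=\partial_\alpha\partial_\beta+a\,\partial_\alpha+b\,\partial_\beta+c .$$
Its Laplace invariants are $h=a_\alpha+ab-c$ and $k=b_\beta+ab-c$. We write $\partial_\alpha^{-1}$ and $\partial_\beta^{-1}$ for the primitives vanishing on $\alpha=0$ and on $\beta=0$.

A *plus wave* is a solution of $Lw=0$ that vanishes on $\alpha=0$ and vanishes to order $N$ at $o$. It is determined by its restriction $f(\alpha)$ to $\beta=0$, which is an arbitrary multiple of $\alpha^N$. Solving the transport equations gives
$$w=\sum_{i\le0}a_i(\alpha,\beta)\,f^{(i)}(\alpha),\qquad a_0(o)=1.\tag{4.2}$$
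So $w$ is divisible by $\alpha^N$, and restriction to $\Gamma$ maps the plus waves isomorphically onto $\mathfrak m^N$. *Minus waves* are defined by exchanging $\alpha$ and $\beta$. We write $w^\pm_\psi$ for the waves equal to $\psi$ on $\Gamma$.

From now on $w_1$ denotes a plus wave and $w_2$ a minus wave, and $w_1^{(i)}=\partial_\alpha^iw_1$, $w_2^{(j)}=\partial_\beta^jw_2$. Since $L=(\partial_\alpha+b)(\partial_\beta+a)-h$, and symmetrically,
$$\partial_\beta w_1=-aw_1+hw_1^{(-1)}+\cdots,\qquad \partial_\alpha w_2=-bw_2+kw_2^{(-1)}+\cdots.\tag{4.3}$$

An *expansion* is a series $\sum c_{ij}w_1^{(i)}w_2^{(j)}$ with $i$ and $j$ bounded above, or a similar series in one wave. Its *top part* is the polynomial $\sum c_{ij}\xi^i\eta^j$ formed from the terms with $i+j$ maximal.

By (4.3) and integration by parts, $\partial_\alpha^{\pm1}$ acts on bilinear expansions and on expansions in $w_1$. It shifts the order in $w_1$ by $\pm1$, does not raise the order in $w_2$, and multiplies the top part by $\xi^{\pm1}$. The same holds for $\partial_\beta^{\pm1}$ with the roles exchanged. These operations are local: for an analytic solution they produce analytic coefficients that do not depend on the choice of $o$.

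By (4.2), an expansion can also be written in terms of $f^{(i)}$ and the corresponding $g^{(j)}(\beta)$, through an invertible triangular substitution. This shows that $\partial_\beta^{-1}$ acts on expansions in $w_1$ as well, although not locally.

We say that a statement holds *for deep waves* if it holds for all waves vanishing to sufficiently high order at $o$.

**Lemma 4.1.** *If an expansion vanishes on $\Gamma$ for deep waves, then its coefficients vanish on $\Gamma$.*

*Proof.* Write it as $\sum c_{ij}f^{(i)}g^{(j)}$, and take $f=\alpha^l$, $g=\beta^{l'}$. On $\Gamma$ we obtain
$$\sum c_{ij}\,\alpha^{-i}\beta^{-j}\,\frac{l!}{(l-i)!}\,\frac{l'!}{(l'-j)!}=0$$
for all large $l,l'$. Each power of $t$ occurs in only finitely many terms, and the rational functions of $l,l'$ appearing here are linearly independent. ∎

Let $T=T(w_1,w_2)$ be the unique series vanishing on $\alpha\beta=0$ for which
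$$u_\epsilon=u+\epsilon_1w_1+\epsilon_2w_2+\epsilon_1\epsilon_2T$$
solves (1.2). We write $\delta_1,\delta_2,\delta_{12}$ for derivatives along this family. The equation for $T$ is $LT=-(\delta_2L)w_1$. Solving it by iteration shows that $T$ is divisible by $(\alpha\beta)^{N-1}$, and is an expansion of order at most one in each wave, with local coefficients. Comparing the terms in $w_1^{(2)}$ gives
$$T=\alpha_2\,w_1^{(1)}+(\text{lower order in }w_1),\qquad \alpha_2=\partial_\beta^{-1}\frac{\alpha_x\,\delta_2\mu^+}{(\mu^--\mu^+)\beta_x}.\tag{4.4}$$
By (4.1), $\alpha_2$ is the variation of $\alpha$ along $w_2$ that vanishes on $\beta=0$.

The series $w_1+\epsilon_2T$ vanishes on the curve $\alpha+\epsilon_2\alpha_2=0$, because $w_1$ is divisible by $\alpha^2$ and $T$ by $\alpha$. It is therefore a plus wave of $u+\epsilon_2w_2$. Likewise $w_2+\epsilon_1T$ is a minus wave of $u+\epsilon_1w_1$.

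### 4.2. The Derivations

Let $\rho$ be a normal coordinate along $\Gamma$. We use the following standard fact (see [13, Ch. III] and [10]). Up to a unit and modulo smoothing operators,
$$L=(\partial_\rho-\widetilde\Lambda)(\partial_\rho-\Lambda),$$
where $\Lambda$ and $\widetilde\Lambda$ are classical first-order operators in $t$. The differential of $\phi\mapsto\nu$ equals $\Lambda|_{\rho=0}$ modulo smoothing operators. The coefficients of $\Lambda^\pm$ depend analytically on finitely many derivatives of $u$, and polynomially on those of order greater than two. For a suitable orientation, the leading part of $\partial_\rho-\Lambda^+$ is a multiple of $\partial_\beta$, and that of $\partial_\rho-\Lambda^-$ is a multiple of $\partial_\alpha$.

**Lemma 4.2.** *Waves satisfy $\partial_\rho w_1=\Lambda^+w_1$ and $\partial_\rho w_2=\Lambda^-w_2$.*

*Proof.* Let formal operators act on multiples of $\alpha$, taking for $\partial_t^{-1}$ the primitive that vanishes on $\alpha=0$. This primitive commutes with $\partial_\rho$. Hence $v=(\partial_\rho-\Lambda^+)w_1$ is a multiple of $\alpha$ annihilated by $\partial_\rho-\widetilde\Lambda^+$. The leading part of this operator is a unit times $\partial_\alpha$, so the lowest power of $\alpha$ in $v$ cannot cancel. Thus $v=0$. The other case is symmetric. ∎

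By (2.3), $X^\pm_\psi$ therefore acts on the Taylor coefficients of $\phi$ and $\nu$ as the vector field $u\mapsto w_\psi^\pm$ on $\mathcal X$. We give this field the same name, and put $X_\psi=X^+_\psi-X^-_\psi$.

**Lemma 4.3.** *The fields $X^+_\psi$ commute with each other, as do the fields $X^-_\psi$. Moreover,*
$$[X^+_{\psi_1},X^-_{\psi_2}]=X_\omega,\qquad \omega=T(w^+_{\psi_1},w^-_{\psi_2})|_\Gamma .$$

*Proof.* A plus wave does not move the curve $\alpha=0$. So the bracket of two plus fields is a plus wave. It vanishes on $\Gamma$, and hence is zero. The same argument applies to minus fields.

Let $w_1=w^+_{\psi_1}$ and $w_2=w^-_{\psi_2}$. The plus wave of $u+\epsilon_2w_2$ with boundary value $\psi_1$ is $w_1+\epsilon_2(T-w^+_\omega)$. So the derivative of $X^+_{\psi_1}$ along $w_2$ is $T-w_\omega^+$. In the same way, the derivative of $X^-_{\psi_2}$ along $w_1$ is $T-w^-_\omega$. Subtracting gives the formula. ∎

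### 4.3. Curvature

Define operators on $\mathfrak m^N$ by
$$\mathsf T_1\theta=T(w_1,w^-_\theta)|_\Gamma,\qquad \mathsf T_2\theta=T(w^+_\theta,w_2)|_\Gamma .$$
By (4.3), $D^i(w_1|_\Gamma)=\dot\alpha^iw_1^{(i)}+\cdots$ for every integer $i$, and similarly for $w_2$. Inverting these relations shows that $\mathsf T_1$ and $\mathsf T_2$ are formal operators of order at most one. Along the family $u_\epsilon$ we form $\mathsf T_i$ with the wave $\partial u_\epsilon/\partial\epsilon_i$, and we define
$$R(w_1,w_2)=\delta_2\mathsf T_1-\delta_1\mathsf T_2+[\mathsf T_1,\mathsf T_2].\tag{4.5}$$

**Proposition 4.4.** *If $\nu$ has a closed form near $o$ for data near $u_0|_\Gamma$, and $N$ is large, then the operators $R(w_1,w_2)$ at $u_0$ generate a solvable Lie algebra.*

*Proof.* We first show that any finite set of Taylor coefficients of $\phi$ and $\nu$ has independent differentials on $\mathcal U$. Suppose that $\sum_j(a_jD^j+b_jD^j\Lambda)\psi$ vanishes at $o$ for all $\psi$. Take $\psi=\zeta e^{int}$ and compare the expansions for $n\to\pm\infty$. Since $\Lambda^+$ and $\Lambda^-$ have different leading terms, all $b_j$ vanish, and then so do all $a_j$.

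The Taylor coefficients therefore fill an open set of real jets. The components of iterated brackets of the $X^\pm_\psi$ are polynomials on $\mathcal X$. So the identities of Theorem 2.3 hold on all of $\mathcal X$, and these fields generate a solvable Lie algebra.

For functions $\theta:\mathcal X\to\mathfrak m^N$, define a connection by
$$\nabla_{w_1}\theta=\delta_1\theta-\mathsf T_1\theta,\qquad\nabla_{w_2}\theta=\delta_2\theta-\mathsf T_2\theta .$$
Its curvature on the pair $(w_1,w_2)$ is (4.5). By Lemma 4.3,
$$[Z,X_\theta]=X_{\nabla_Z\theta}\qquad\text{for }Z=X^\pm_\psi .$$

Now let $Z=[X^+_{\psi_1},X^-_{\psi_2}]-X_{\omega_0}$, where $\omega_0$ is the value of $\omega$ at $u_0$. This field lies in our solvable algebra and vanishes at $u_0$. The Jacobi identity gives $[Z,X_\theta]=X_{R\theta}$ at $u_0$, with $R=R(w^+_{\psi_1},w^-_{\psi_2})$. Thus the operators $R$ lie in the image of the linear isotropy representation at $u_0$, restricted to the invariant subspace formed by the $X_\theta$. That image is solvable. ∎

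We test solvability with the following lemma.

**Lemma 4.5.** *Let $\mathfrak a$ be a solvable Lie algebra of formal operators, and let $i\ne0$. There is an $l$ such that, if $fD^i+\cdots$ is an element of $\mathfrak a$ of order at most $i$ and $t^l$ divides $f$, then $f=0$.*

*Proof.* Otherwise $\mathfrak a$ contains elements of order $i$ whose leading coefficients have infinitely many different orders of vanishing. We have
$$[fD^i+\cdots,\;gD^i+\cdots]=i(f\dot g-g\dot f)D^{2i-1}+\cdots .$$
If $f$ and $g$ vanish to different orders, then $f\dot g-g\dot f$ vanishes to order exactly one less than their sum. Since $2i-1\neq0$, the derived algebra has the same property as $\mathfrak a$. By induction no derived algebra is zero. ∎

## 5. The Classification

### 5.1. The Characteristics

**Proposition 5.1.** *If the Dirichlet problem on small discs is solvable in closed form, then for all solutions and all waves*
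$$\delta_2\mu^+=0,\qquad\delta_1\mu^-=0.\tag{5.1}$$

*Proof.* Let $u_0$ be analytic. Let
$$\alpha_\epsilon=\alpha+\epsilon_1\alpha_1+\epsilon_2\alpha_2+\epsilon_1\epsilon_2\alpha_{12}$$
be the solution of the first equation (4.1) for $u_\epsilon$ that equals $\alpha$ on $\beta=0$. Define $\beta_\epsilon$ symmetrically. The coefficients of $\epsilon_1$, $\epsilon_2$ and $\epsilon_1\epsilon_2$ are found by integration in $\beta$ or in $\alpha$. They are expansions that do not depend on $\Gamma$.

The series $\partial_{\epsilon_2}\alpha_\epsilon$ is divisible by $\beta^2$, so it also vanishes on the displaced curve $\beta+\epsilon_1\beta_1=0$. Hence (4.4) applies along the family, and the coefficients of $D$ in $\mathsf T_1$ and $\mathsf T_2$ are
$$v_1=\partial_{\epsilon_1}\beta_\epsilon/\dot\beta_\epsilon,\qquad v_2=\partial_{\epsilon_2}\alpha_\epsilon/\dot\alpha_\epsilon .$$
The coefficient of $D$ in $R$ is then
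$$r_1=\delta_2v_1-\delta_1v_2+v_1\dot v_2-v_2\dot v_1
= r_1'+\frac{\alpha_2\beta_1}{\dot\alpha\dot\beta}\Big(\frac{\ddot\beta}{\dot\beta}-\frac{\ddot\alpha}{\dot\alpha}\Big).$$
Here $r_1'$ is an expansion whose coefficients at a point of $\Gamma$ depend on $\Gamma$ only through $\dot\alpha$ and $\dot\beta$.

By Proposition 4.4 and Lemma 4.5, $r_1=0$ for deep waves. By Lemma 4.1 its coefficients vanish at $o$. Apply this to two circles of different radii tangent at $o$, parametrized by arc length. They have the same $\dot\alpha,\dot\beta$ at $o$, but different values of $\dot\alpha\ddot\beta-\dot\beta\ddot\alpha$. So all coefficients of $\alpha_2\beta_1$ vanish at $o$.

The coefficients of $\beta_1$ are conjugate to those of $\alpha_2$, so the latter vanish at $o$. They are local and $o$ is arbitrary, so $\alpha_2=0$. By (4.4), $\delta_2\mu^+=0$, and by conjugation $\delta_1\mu^-=0$.

By Lemma 4.2, condition (5.1) says that certain analytic functions of finitely many derivatives of $u$ vanish. Every finite jet belongs to an analytic solution, so these functions vanish identically. In particular, (5.1) also holds for smooth solutions and along the family $u_\epsilon$. ∎

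When (5.1) holds, (4.4) shows that $T$ has order at most zero in each wave. We then write
$$T=t_0\,w_1+t_{-1}\,w_1^{(-1)}+\cdots,\tag{5.2}$$
where the $t_i$ are expansions in $w_2$ of order at most zero.

### 5.2. Equations of Burgers Type

Let $\nabla^mu$ denote the vector of derivatives of order $m$, and let $\mathbf u$ be the list of derivatives of order less than $m$, including $u$. Put $e(\mu)=(1,\mu,\dots,\mu^m)$.

**Proposition 5.2.** *Suppose $\mu$ is not a function of $x,y$ alone. Near a generic point, (5.1) holds if and only if the equation is of Burgers type. In that case, after a substitution $u\mapsto U(x,y,u)$, the solutions satisfy*
$$\nabla^mu=2\operatorname{Re}P(x,y,\mu)+Q(x,y)\,\mathbf u\tag{5.3}$$
*for $m=1$ or $m=2$. Here $Q$ is a real matrix, $P$ is holomorphic in $\mu$, and $P_\mu=\lambda\,e(\mu)$ with $\lambda\neq0$.*

*Proof.* If (1.3) holds, then $\delta_2\mu^+$ satisfies a homogeneous linear differential equation in $\beta$. It vanishes on $\beta=0$, so (5.1) holds. We now assume (5.1).

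**Step 1.** Let $m$ be the highest order of a derivative on which $\mu$ depends. Then $m\ge1$, since otherwise $\delta_2\mu=\mu_uw_2\neq0$. Let $(p_0,p_1)$ be $(u_x,u_y)$ if $m=1$, and $(u_{xx},u_{xy})$ if $m=2$. The term of highest order in (5.1) is
$$\mu_{p_0}+\bar\mu\,\mu_{p_1}=0.\tag{5.4}$$
The Jacobian of $(\mu,\bar\mu)$ with respect to $(p_0,p_1)$ is therefore $|\mu_{p_1}|^2(\mu-\bar\mu)$, which is nonzero at a generic point. So we can write
$$\nabla^mu=S(x,y,\mathbf u,\mu,\bar\mu).$$

By the conjugate of (5.4), and the equation defining $\mu$ when $m=2$, we have $S_\mu=\lambda e(\mu)$ with $\lambda\ne0$. Equality of mixed partials gives $\lambda_{\bar\mu}e(\mu)=\bar\lambda_\mu e(\bar\mu)$. Hence $\lambda_{\bar\mu}=0$ and $S_{\mu\bar\mu}=0$. Note also that $\delta_1\mu=\lambda^{-1}\partial_x^mw_1+\cdots$ has order exactly $m$.

**Step 2.** We claim that $J=\mu_y-\mu\mu_x$ is a function of $(x,y,\mathbf u,\mu,\bar\mu)$.

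If $m=1$, the equation is quasilinear, because $E_{u_{xy}}=\mu+\bar\mu$ and $E_{u_{xx}}=-\mu\bar\mu$. By (5.4), the second-order part of $J$ is a multiple of $u_{yy}-(\mu+\bar\mu)u_{xy}+\mu\bar\mu u_{xx}$, so the equation removes it. If $m=2$, the two compatibility conditions of $\nabla^2u=S$ express $\operatorname{Re}(\lambda J)$ and $\operatorname{Re}(\lambda\mu J)$ in these variables. This proves the claim.

By (5.1), $\delta_2J=0$. The term of order $m$ gives $J_{\bar\mu}=0$. If $m=2$, the term of order one gives $J_{u_x}+\bar\mu J_{u_y}=0$. Since $J$ is independent of $\bar\mu$, both derivatives vanish. The term of order zero then gives $J_u=0$. This proves (1.3).

**Step 3.** Let a prime denote the differential with respect to $\mathbf u$. By (5.1), $\delta_{12}\mu^\pm=0$. So applying $\delta_{12}$ to $\nabla^mu=S$ gives
$$\nabla^mT=S'(T)+S''(w_1,w_2)+e(\mu)\,\lambda'(w_2)\,\delta_1\mu+e(\bar\mu)\,\bar\lambda'(w_1)\,\delta_2\bar\mu .\tag{5.5}$$
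The terms of order $m$ in $w_1$ give $\lambda'(w_2)=\lambda t_0$, which has order at most zero. If $m=2$, it follows that $\lambda_{u_x}+\bar\mu\lambda_{u_y}=0$, and so $\lambda_{u_x}=\lambda_{u_y}=0$.

In both cases, the coefficient of $w_1w_2$ in $T$ is $\lambda_u/\lambda$. By symmetry it is also $\bar\lambda_u/\bar\lambda$, so it is a real function of $x,y,u$. A substitution $u\mapsto U$ multiplies $\lambda$ by $U_u$, so we may arrange that $\lambda_u=0$. Then $T$ has order at most $-1$ in each wave, and
$$S=2\operatorname{Re}P(x,y,\mu)+B(x,y,\mathbf u)$$
with $B$ real.

**Step 4.** Equation (5.5) now reads $\nabla^mT=B'(T)+B''(w_1,w_2)$.

If $m=1$, the coefficient of $w_1w_2$ gives $B_{uu}=0$.

If $m=2$, write $p=u_x$ and $q=u_y$. Neither $\nabla^2T$ nor $B'(T)$ contains $w_1^{(1)}w_2^{(1)}$ or $w_1^{(1)}w_2$. The first of these terms gives
$$B_{pp}+(\mu+\bar\mu)B_{pq}+\mu\bar\mu B_{qq}=0,$$
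so all three derivatives vanish. The second then gives $B_{up}+\mu B_{uq}=0$, so these vanish too. Finally, the coefficient of $w_1w_2$ shows that $B_{uu}$ is a multiple of $(2,\mu+\bar\mu,2\mu\bar\mu)$. As $B$ is independent of $\mu$, we get $B_{uu}=0$.

Thus $B$ is affine in $\mathbf u$. Absorbing its constant term into $P$ gives (5.3). ∎

### 5.3. Semilinear Equations

If $\mu$ depends only on $x,y$, then $\alpha$ and $\beta=\bar\alpha$ can be chosen independently of $u$. The equation becomes
$$u_{\alpha\beta}=F(\alpha,\beta,u,p,q),\qquad p=u_\alpha,\quad q=u_\beta,\tag{5.6}$$
with $F$ real. Here $a=-F_p$, $b=-F_q$ and $c=-F_u$.

Varying (4.3) gives $\partial_\beta t_0=-\delta_2a$ and $\partial_\beta t_{-1}=\delta_2h$. Also $\mathsf T_2=t_0+\dot\alpha\,t_{-1}D^{-1}+\cdots$, and there are symmetric formulas for $\mathsf T_1$. The bracket $[\mathsf T_1,\mathsf T_2]$ has order at most $-2$. Hence
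$$R=r+r_{-1}D^{-1}+\cdots,\qquad r_{-1}=\dot\beta\,s_--\dot\alpha\,s_+,\tag{5.7}$$
where $r$ and $s_\pm$ are the local expansions
$$r=\partial_\alpha^{-1}\partial_\beta^{-1}\delta_{12}(h-k),\qquad s_+=\partial_\beta^{-1}\delta_{12}h,\qquad s_-=\partial_\alpha^{-1}\delta_{12}k .$$

**Lemma 5.3.** *If the Dirichlet problem for (5.6) on small discs is solvable in closed form, then $\delta_{12}(h+k)=0$.*

*Proof.* Fix an analytic solution and apply Proposition 4.4.

Suppose first that $r=0$ identically. By Lemma 4.5 with $i=-1$ and Lemma 4.1, the coefficients of $r_{-1}$ vanish at $o$. Using two tangent directions at each point, we get $s_+=s_-=0$, which proves the lemma in this case.

Otherwise, choose $o$ where the top part $\hat r$ of $r$ is nonzero. Let $\widetilde R$ be the operator (5.7) for a second pair of waves. Then
$$[R,\widetilde R]=(\tilde r_{-1}\,\dot r-r_{-1}\,\dot{\tilde r})D^{-2}+\cdots .$$
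By Lemma 4.5 this coefficient vanishes for deep waves.

The expansion $\dot r=\dot\alpha r_\alpha+\dot\beta r_\beta$ has top part $(\dot\alpha\xi+\dot\beta\eta)\hat r$, which is nonzero at $o$. So we may fix a deep second pair with $\dot{\tilde r}\ne0$. Lemma 4.1 then gives $r_{-1}=C(t)\,\dot r$ as expansions, for some $C\in\mathbb C((t))$. Since $\dot r$ has a coefficient that is nonzero at $o$, the series $C$ has no pole. Thus at $o$,
$$\dot\beta\,s_--\dot\alpha\,s_+=C\,(\dot\alpha\,r_\alpha+\dot\beta\,r_\beta).$$

Apart from the factor $C$, both sides are linear in $(\dot\alpha,\dot\beta)$, and $r_\alpha,r_\beta$ are linearly independent. Using three tangent directions, we see that $C$ does not depend on the direction. Therefore
$$s_+=-Cr_\alpha,\qquad s_-=Cr_\beta$$
on a dense open set, where $C$ is now an analytic function of the point. It follows that $\delta_{12}h=-(Cr_\alpha)_\beta$ and $\delta_{12}k=(Cr_\beta)_\alpha$. Their difference is $r_{\alpha\beta}$, and comparing top parts gives $C=-\tfrac12$. Their sum is then zero. ∎

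**Proposition 5.4.** *If $\delta_{12}(h+k)=0$, then (5.6) is linearizable.*

*Proof.* The invariants $h,k$, and the hypothesis, are unchanged by substitutions $u\mapsto U$. With $D_\alpha,D_\beta$ denoting total derivatives,
$$h+k=-D_\alpha F_p-D_\beta F_q+2F_pF_q+2F_u .$$
Suppose that $\delta_1(h+k)=\lambda w_1^{(i)}+\cdots$, where the dots have lower order. By (5.2), the coefficient of $w_1^{(i)}$ in $\delta_{12}(h+k)$ is $\delta_2\lambda+\lambda t_0$. Hence
$$\delta_2\lambda=-\lambda\,\partial_\beta^{-1}\delta_2F_p .\tag{5.8}$$

Assume that $F_{pp}\not\equiv0$. Then $i=2$ and $\lambda=-F_{pp}$. The right side of (5.8) has order at most zero, so $F_{ppq}=0$, and by conjugation $F_{pqq}=0$. Thus $F_{pq}$ is a real function of $\alpha,\beta,u$. A substitution with $U_{uu}=-F_{pq}U_u$ makes it zero. By (4.3), equation (5.8) becomes
$$F_{ppp}\,\partial_\alpha w_2+F_{ppu}\,w_2=-F_{pp}(F_{pp}F_q+F_{pu})\,w_2^{(-1)}+\cdots .$$
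The term of order zero gives $F_{ppp}F_q+F_{ppu}=0$. Differentiating in $q$, and using $F_{qq}=\overline{F_{pp}}\not\equiv0$, we get $F_{ppp}=0$ and then $F_{ppu}=0$. The left side now vanishes, so $F_{pp}F_q+F_{pu}=0$. Differentiating in $q$ gives $F_{pp}F_{qq}=0$, a contradiction.

So $F_{pp}=F_{qq}=0$. After the same substitution, $F=Ap+\bar Aq+B$, where $A$ and $B$ are functions of $\alpha,\beta,u$. Then
$$h+k=A_up+\bar A_uq+2B_u+2A\bar A-A_\alpha-\bar A_\beta .$$
Take $i=1$ and $\lambda=A_u$ in (5.8). This gives $A_{uu}w_2=-A_u^2\,w_2^{(-1)}+\cdots$, so $A_u=0$.

Now $T=B_{uu}w_1^{(-1)}w_2^{(-1)}+\cdots$, and the hypothesis reads $B_{uuu}w_1w_2+B_{uu}T=0$. Hence $B_{uuu}=0$, and then $B_{uu}^2=0$. The equation is linear. ∎

### 5.4. Proof of Theorem 1.2

**Necessity in (1).** Condition (5.1) holds by Proposition 5.1. If $\mu$ is not a function of $x,y$ alone, apply Proposition 5.2. Otherwise apply Lemma 5.3 and Proposition 5.4.

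**Sufficiency for linearizable equations.** A substitution $u\mapsto U$ is a step (F1). For a linear equation, $\nu$ differs from $\Lambda\phi$ by a regularizing quantity.

**Sufficiency for equations of Burgers type.** By (5.3), $\mathbf u$ satisfies along $\gamma$ a linear system of ordinary differential equations with source $2\operatorname{Re}P$. Let $V$ solve the same system with source $P$, and with $V(0)=\frac12\mathbf u(o)$. Then $\mathbf u=V+\bar V$.

By (5.1) and Lemma 4.2, the differential of $\mu|_\gamma$ is a pseudodifferential operator whose symbol vanishes for negative frequencies. The same is then true of $dV$, up to a regularizing operator. The first component $v$ of $V$ satisfies $v+\bar v=\phi$, and conjugation exchanges the signs of the frequencies. Hence
$$v=P_+\phi+(\text{a regularizing quantity}).\tag{5.9}$$

The derivative $v^{(m)}$ is a function of $t$, $V$ and $\mu$. It is holomorphic in $\mu$, with $\mu$-derivative $\lambda(\dot x+\mu\dot y)^m\ne0$. Solve for $\mu$ and substitute in the system for $V$. The result is a step (F3) driven by $v^{(m)}$. It gives $V$ and $\mu$, and hence $\nu$, by an elementary formula of depth one.

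**Part (2).** It remains to treat linear equations. The Laplace transformations of $L$ give operators $\ell_j=\partial_\alpha^j+\cdots$ and invariants $k_0=k,k_1,\dots$, where $\ell_1=\partial_\alpha+b$. Iterating (4.3) gives
$$\ell_jw_2=k_0\cdots k_{j-1}\,w_2^{(-j)}+\cdots .$$
The sequence terminates if some $k_{j-1}$ vanishes identically, and then $\ell_jw_2=0$.

Suppose there is an elementary formula. The fractions of differential operators over $\mathbb C((t))$ form a skew field inside the formal operators. By the proof of Lemma 2.2, the entries of every $\sigma_Y^\pm$ lie in this skew field. So $K_0+K_1\Lambda^-=0$ at $o$, for some differential operators $K_0$ and $K_1\ne0$. By Lemma 4.2, $K_0+K_1\partial_\rho$ annihilates the minus waves along $\Gamma$.

Modulo $L$, this operator is a nontrivial combination along $\Gamma$ of the $\ell_j$ with $j\ge1$ and the $\partial_\beta^j$ with $j\ge0$. If the sequence does not terminate, choose $o$ where all the $k_j$ are defined and nonzero. Applied to $w_2$, these operators give expansions of distinct orders with invertible leading coefficients. This contradicts Lemma 4.1.

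Conversely, suppose $\ell_jw_2=0$. Modulo $L$, we can write $\ell_j=K_0+K_1\partial_\rho$ along $\Gamma$, where $K_1$ has order $j-1$ and nonvanishing leading coefficient. Then $K_0+K_1\Lambda^-=0$. Solve $K_1Y=-K_0(\phi-P_+\phi)$ with zero initial values. The symbols of $Y$ are $0$ and $\Lambda^-$, so $\nu-2\operatorname{Re}Y$ is regularizing.

Finally, a linear equation with terminating Laplace sequence is Darboux integrable [3]. For an equation of Burgers type, two independent first integrals of $\partial_y-\mu\partial_x+M\partial_\mu$ are Darboux invariants. ∎

### 5.5. Examples

**Example 1 (The Liouville equation).** For $\Delta u=\pm2e^u$ we have $F=\pm\frac12e^u$ and $h=k=F$. So $r=0$ in (5.7), while $r_{-1}$ has top part $F\,(\dot\beta\,\xi^{-1}-\dot\alpha\,\eta^{-1})$. This is nonzero for every curve and every solution. By Lemmas 4.1 and 4.5 and Proposition 4.4, the Dirichlet problem has no closed form on any smooth domain, near any nondegenerate solution.

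**Example 2 (Solvable Vessiot algebras).** The equation $\Delta u=4|\nabla u|/y$ was shown in [7] to be Darboux integrable, with a nilpotent Vessiot algebra of dimension five. It is semilinear with $F_{pp}\neq0$, so it is neither linearizable nor of Burgers type.

For the minimal surface equation, the left side of (5.4) equals $2u_y$ at points where $u_x=0$. For the Monge–Ampère equation $u_{xx}u_{yy}-u_{xy}^2=1$, it equals $-2i/u_{xx}^2$.

Thus none of these three equations has a Dirichlet problem solvable in closed form on small discs.

**Example 3 (Nonlinear equations with a Poisson formula).** Let $\lambda(\mu)\ne0$ be holomorphic, and put $P_j=\int\lambda\mu^j\,d\mu$. The relation $(u_x,u_y)=2\operatorname{Re}(P_0,P_1)$ defines $\mu$ as a function of the gradient. Consider the equation
$$u_{yy}-(\mu+\bar\mu)u_{xy}+\mu\bar\mu\,u_{xx}=0 .$$
With $J=\mu_y-\mu\mu_x$, equality of mixed partials gives $\operatorname{Re}(\lambda J)=0$, and the equation gives $\operatorname{Re}(\lambda\mu J)=0$. So $J=0$, and the equation is of Burgers type. For $\lambda=1/(2\pi i\mu(1+\mu))$ it is the limit shape equation for lozenge tilings [8].

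In the same way, $(u_{xx},u_{xy},u_{yy})=2\operatorname{Re}(P_0,P_1,P_2)$ defines a fully nonlinear equation of Burgers type. For $\lambda=1$, its solutions are twice the real parts of solutions of Cartan's system
$$v_{xy}=\tfrac12v_{xx}^2,\qquad v_{yy}=\tfrac13v_{xx}^3,$$
whose symmetry algebra is $\mathfrak g_2$ [4].

## Remarks on the Cauchy and Dirichlet Problems

A formal solution of (1.2) is determined by its restrictions to the two characteristics through $o$. The boundary condition relates these two restrictions, as in Lewy's reflection principle [11]. The two characteristic data and the Dirichlet data thus form a three-web on $\mathcal X$, and $R$ is its curvature. In the Cauchy problem both boundary data are given, so the Darboux invariants are known from the start and only the Vessiot group remains to be integrated. In the Dirichlet problem the invariants must themselves be found, and the obstruction lies in the web. For (1.1) the web is that of a current group of $K$, which is why the Vessiot algebra reappears there.

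Two questions are left open. We have not determined for which equations in Theorem 1.2, and on which domains, the regularizing term can also be made explicit. Also, Definition 2.1 does not allow as a single step the solution of a linear boundary value problem whose coefficients depend on the data, or the conformal mapping of a domain that depends on the data. A theory allowing these steps would need a finer invariant than the solvability of $\mathfrak L$.

## References

1. I. M. Anderson and M. E. Fels, *The Cauchy problem for Darboux integrable systems and non-linear d'Alembert formulas*, SIGMA 9 (2013), 017.
2. I. M. Anderson, M. E. Fels and P. J. Vassiliou, *Superposition formulas for exterior differential systems*, Adv. Math. 221 (2009).
3. I. M. Anderson and N. Kamran, *The variational bicomplex for hyperbolic second-order scalar partial differential equations in the plane*, Duke Math. J. 87 (1997).
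4. É. Cartan, *Les systèmes de Pfaff à cinq variables et les équations aux dérivées partielles du second ordre*, Ann. Sci. École Norm. Sup. 27 (1910).
5. S.-S. Chern, *Eine Invariantentheorie der Dreigewebe aus $r$-dimensionalen Mannigfaltigkeiten im $R_{2r}$*, Abh. Math. Sem. Univ. Hamburg 11 (1936).
6. S. K. Donaldson, *Boundary value problems for Yang–Mills fields*, J. Geom. Phys. 8 (1992).
7. M. E. Fels and T. A. Ivey, *The geometry of Darboux integrable elliptic systems*, arXiv:2409.19893.
8. R. Kenyon and A. Okounkov, *Limit shapes and the complex Burgers equation*, Acta Math. 199 (2007).
9. A. Khovanskii, *Topological Galois Theory*, Springer, 2014.
10. J. M. Lee and G. Uhlmann, *Determining anisotropic real-analytic conductivities by boundary measurements*, Comm. Pure Appl. Math. 42 (1989).
11. H. Lewy, *On the reflection laws of second order differential equations in two independent variables*, Bull. Amer. Math. Soc. 65 (1959).
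12. S. Rogosin and G. Mishuris, *Constructive methods for factorization of matrix-functions*, IMA J. Appl. Math. 81 (2016).
13. F. Treves, *Introduction to Pseudodifferential and Fourier Integral Operators*, vol. 1, Plenum, 1980.
14. N. Wiener and P. Masani, *The prediction theory of multivariate stochastic processes, I*, Acta Math. 98 (1957).
15. A. V. Zhiber and V. V. Sokolov, *Exactly integrable hyperbolic equations of Liouville type*, Russian Math. Surveys 56 (2001).
16. S. Ya. Startsev, *A new family of Darboux integrable partial differential equations*, arXiv:2608.27709.
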